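\documentclass[letterpaper]{jpsj3}
\usepackage{amsmath,amssymb,bm}

\title{Which Uniform Superfluids Make a Multiply Quantized Vortex Dynamically Unstable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{
We study how the splitting instability of a multiply quantized vortex in an infinite two-dimensional superfluid depends on the equation of state $\mu(n)$. We prove that the Bogoliubov--de Gennes equation has a complex frequency for every winding number $l\ge2$ if the sound speed $c_{\rm s}$ does not decrease with density and $\mu\le 2m_{\rm a}c_{\rm s}^2$. This covers the cubic, Lee--Huang--Yang and unitary Fermi equations of state. For a general gas of positive compressibility, the instability holds for all sufficiently large $l$. It is nevertheless not universal. We construct a smooth equation of state with positive compressibility whose doubly quantized vortex has no complex frequency, because its negative-energy core mode is a bound state in the phonon continuum.
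}

\begin{document}
\maketitle

\textit{Introduction}:
Whether a defect of high topological charge breaks into elementary ones is a question shared by superfluids, superconductors and nonlinear optical media. In a superfluid, the charge is the winding number $l$ of the order parameter. A multiply quantized vortex (MQV), with $l\ge2$, is a saddle point of the energy \cite{Mironescu,OS}. For the cubic Gross--Pitaevskii (GP) equation, the number of descending directions was recently determined for $l=2,3$ \cite{delPino}. At zero temperature, however, energy is conserved, and a saddle point need not be dynamically unstable. The negative-energy mode in the vortex core grows only if it can excite a mode of positive energy. In trapped condensates this happens in windows of the interaction strength \cite{Pu}, and the splitting has been observed \cite{Shin}.

The infinite system is more delicate. Aranson and Steinberg found MQVs to be very long-lived there \cite{AS}. Takeuchi, Kobayashi and Kasamatsu solved the Bogoliubov--de Gennes (BdG) equation for a doubly quantized vortex (DQV) in large disks, and extrapolated to a growth rate of about $0.0024\,\mu/\hbar$ \cite{TKK}. Giacomelli and Carusotto confirmed this rate with an absorbing boundary and found instability up to $l=10$ \cite{GC}. Patrick {\it et al.} developed a semi-classical description \cite{Patrick}. These studies are numerical or semi-classical, and they assume the cubic nonlinearity. In optics, saturation of the nonlinearity is known to slow the decay \cite{Dreischuh}.

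The accepted mechanism, emission of phonons by the core mode, appears to need nothing but compressibility. This suggests the question ``is an MQV unstable in \textit{every} uniform superfluid of positive compressibility?'' General Hamiltonian theory does not answer it. A descending direction produces either a complex frequency or a real eigenvalue, which here would be embedded in the continuum \cite{CP}. Such eigenvalues are destroyed by generic perturbations \cite{CPV}, but this decides nothing for a given model. In their work on localized vortices, Cuccagna and Maeda expressed the expectation that they can exist \cite{CM}.

Here, we treat a general equation of state directly in the infinite plane. We prove instability for all $l\ge2$ under a thermodynamic condition satisfied by the standard models of quantum gases, and for large $l$ without that condition. We then answer the question in the negative by constructing a gas whose DQV is dynamically stable.

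\textit{Formulation}:
We consider the order parameter equation
\begin{equation}\label{GP}
i\partial_t\psi=-\nabla^2\psi+[\mu(|\psi|^2)-1]\psi .
\end{equation}
Density, energy and length are measured in units of the bulk density $n_0$, the bulk chemical potential $\mu_0$, and $\hbar/\sqrt{2m_{\rm a}\mu_0}$, where $m_{\rm a}$ is the particle mass. The quantity $g(n)=n\mu'(n)$ represents $m_{\rm a}c_{\rm s}^2$ at density $n$.

We call the fluid a \textit{gas} if $\mu\in C[0,1]\cap C^2(0,1]$, $\mu(0)=0$, $\mu(1)=1$ and $\mu'>0$ on $(0,1]$, and if on some interval $(0,n_1]$ the function $g$ is nondecreasing and $g/\mu$ is bounded away from zero. The last requirement is automatic when $\mu\in C^2[0,1]$ and $\mu'(0)>0$.

The vortex is $\psi=f(r)e^{il\theta}$, where $f$ increases from $0$ to $1$ and solves $H_lf=0$ (Sec.~A1). Here,
\[
H_j=-\partial_r^2-r^{-1}\partial_r+j^2r^{-2}+F,\qquad F(r)=\mu(f^2)-1 .
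\]
From now on, $g$ and $\mu$ also denote their values at $n=f(r)^2$. We insert the fluctuation
$\delta\psi=e^{il\theta}[u e^{-im\theta+i\omega t}+w^*e^{im\theta-i\omega^*t}]$,
in which the signs of $m$ and $\omega$ are opposite to those of Ref.~\cite{TKK}. It suffices to take $m\ge0$. The BdG equation is
\begin{equation}\label{BdG}
(H_{l-m}+\omega)u=-g(u+w),\qquad (H_{l+m}-\omega)w=-g(u+w).
\end{equation}
A \textit{mode} is a nonzero solution $\phi=(u,w)$ that is bounded at $r=0$ and square integrable with the measure $r\,dr$. Non-real frequencies come in conjugate pairs, so the vortex is \textit{dynamically unstable} when some mode has $\omega\notin\mathbb R$.

The energy and the norm of a fluctuation are the Hermitian forms
\begin{align*}
Q_m[\phi]&=\langle u,H_{l-m}u\rangle+\langle w,H_{l+m}w\rangle+\int_0^\infty g|u+w|^2r\,dr,\\
N[\phi]&=\int_0^\infty(|u|^2-|w|^2)\,r\,dr .
\end{align*}
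Equation (\ref{BdG}) states that $Q_m(\chi,\phi)+\omega N(\chi,\phi)=0$ for all test functions $\chi$. In density and phase variables, $u=f(a+b)$ and $w=f(a-b)$, it becomes
\begin{equation}\label{ab}
Ma=2ga+\sigma b,\qquad Mb=\sigma a,
\end{equation}
where
\[
M=p^{-1}\partial_r\,p\,\partial_r-m^2r^{-2},\qquad p=rf^2,\qquad \sigma=\omega-2lm\,r^{-2}.
\]

\textit{Results}:
Our first result identifies a large class of unstable vortices.

\medskip\noindent\textbf{Theorem 1.}
{\it (a) If $g(n)$ is nondecreasing and $\mu(n)\le2g(n)$ on $(0,1]$, then every vortex with $l\ge2$ has a non-real frequency in the channel $m=l$.

(b) For every gas there is an $l_0$ such that all vortices with $l\ge l_0$ are dynamically unstable.}
\medskip

Part (a) applies to any finite positive combination of powers $n^\gamma$ with $\gamma\ge1/2$. The case $\mu=n$, $l=2$ is the conclusion reached numerically in Ref.~\cite{TKK}. Other cases are the Lee--Huang--Yang gas, $\mu\propto n+\alpha n^{3/2}$, three-body repulsion, $\mu\propto n+\alpha n^2$, and the local model $\mu=n^{2/3}$ of the unitary Fermi gas. The dilute planar gas, $\mu\propto n/\ln(n_*/n)$ with $n_*>1$, also qualifies. The coefficient $\alpha>0$ need not be small.

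The second result shows that positive compressibility alone is not enough.

\medskip\noindent\textbf{Theorem 2.}
{\it There is a gas with $\mu\in C^\infty[0,1]$ and $\mu'>0$ on $[0,1]$ whose DQV has no non-real frequency in any channel. This DQV has a mode with $m=2$, real $\omega>0$ and negative energy.}
\medskip

\textit{Energy analysis}:
In every gas, the channels $2\le m\le l$ contain a direction of negative energy. As in Ref.~\cite{OS}, we build it from the translation mode. Put $y=rf'/f$, and let a dot denote $r\partial_r$. The profile equation gives
\begin{equation}\label{ric}
\dot y=l^2-y^2+r^2F,\qquad \dot F=2gy .
\end{equation}
For $a=yr^{-m}$, $b=lr^{-m}$ and $\omega=0$, these relations yield
\begin{equation}\label{trial}
-Ma+2ga+\sigma b=2(m-1)Fr^{-m},\qquad -Mb+\sigma a=0 .
\end{equation}
For $2\le m\le l$, this pair has finite energy and integration by parts leaves no boundary terms (Sec.~A1). Since $F<0$,
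\begin{equation}\label{neg}
Q_m=4(m-1)\int_0^\infty Fff'\,r^{2-2m}dr<0 .
\end{equation}

The next lemma is a Pontryagin-type statement \cite{CP}. We prove it in Sec.~A2, because the phonon spectrum has no gap and $Q_m$ may have a kernel.

\medskip\noindent\textbf{Lemma 1.}
{\it If $m\ge2$ and $Q_m$ takes a negative value, then the channel $m$ has a mode with $\omega\ne0$.}
\medskip

The stability problem is thus reduced to the question whether this frequency can be real.

\textit{Sign analysis}:
Let $\omega\neq0$ be real, and put $\lambda_\pm=g_\infty\pm(g_\infty^2+\omega^2)^{1/2}$ with $g_\infty=\mu'(1)$. At large $r$, Eq.~(\ref{ab}) has two oscillating solutions, one growing solution and one evanescent solution $\phi_{\rm e}$. Only the last is square integrable (Sec.~A1). It can be taken real, with
\begin{equation}\label{asym}
a>0,\qquad \frac ba\to\frac{\omega}{\lambda_+}\in(-1,1),\qquad \frac{a'}a,\ \frac{b'}b\to-\sqrt{\lambda_+}\qquad(r\to\infty).
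\end{equation}
A real frequency occurs exactly when $\phi_{\rm e}$ is bounded at the origin. We follow the signs of $\phi_{\rm e}$ inward. Sign arguments have been used to exclude embedded eigenvalues of solitons \cite{CGP}. The additional difficulty for a vortex is that $\sigma$ changes sign.

\medskip\noindent\textbf{Lemma 2.}
{\it Suppose that a channel $m\ge1$ has a mode with real $\omega\ne0$. Then
\begin{equation}\label{range}
0<\omega<\sup_r\,[-F-(l-m)^2r^{-2}],
\end{equation}
and at least one of the following conditions fails:

{\rm (O)} $\omega\le 2g+(2lm+m^2)r^{-2}$ for all $r$;

{\rm (I)} $\tau(r)=\max\{1,-\sigma/2g\}$ is nonincreasing in $r$.}
\medskip

\noindent\textit{Proof.}
Write $\Phi_Z=-pZ'$ for the flux of a function $Z$. We use two elementary facts. First, suppose that $-\bm z'={\sf A}(r)\bm z$, where ${\sf A}$ has nonnegative, locally bounded entries. If all components of $\bm z$ are positive at one radius, they stay positive and cannot decrease as $r$ decreases. Second, if $\Phi_Z$ is bounded below by a positive constant near the origin, then $Z\gtrsim r^{-2l}$, so $fZ$ is unbounded.

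If $\omega<0$, then $\sigma<0$ everywhere. By Eqs.~(\ref{ab}) and (\ref{asym}), the first fact applies to $(a,\Phi_a,-b,-\Phi_b)$ on the whole half-line. Then $fa$ is unbounded, which is impossible for a mode.

Hence $\omega>0$, and $\sigma$ vanishes at $r_{\rm c}=(2lm/\omega)^{1/2}$. The first fact shows that
\begin{equation}\label{pos}
a,\ \Phi_a,\ b,\ \Phi_b>0\qquad\text{wherever }\sigma\ge0 .
\end{equation}
Using Eq.~(\ref{pos}) for $r\ge r_{\rm c}$ and Kato's inequality $M|a|\ge{\rm sgn}(a)Ma$ elsewhere, we obtain $M(|a|+|b|)\ge\sigma(|a|+|b|)$ as distributions. Thus $U=f(|a|+|b|)=\max(|u|,|w|)$ satisfies $(H_{l-m}+\omega)U\le0$. If the upper bound in Eq.~(\ref{range}) failed, $rU'$ would be nondecreasing. Since it is negative at large $r$, $U$ would diverge at the origin. This proves Eq.~(\ref{range}).

Now assume both (O) and (I). With $W=a-b$, we have
\[
MW=(2g-\sigma)W+2gb,\qquad Mb=\sigma(W+b).
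\]
Condition (O) says that $2g-\sigma+m^2r^{-2}\ge0$. Therefore $(W,\Phi_W,b,\Phi_b)$ is positive on $[r_{\rm c},\infty)$.

For $r\le r_{\rm c}$, we replace $b$ by a combination that changes with $r$:
\[
Y=b+\tau W,\qquad \tilde\Phi=\Phi_b+\tau\Phi_W .
\]
Both are positive at $r_{\rm c}$. Put $x=\sigma/2g\le0$ and $d=\tau+x=\max\{1+x,0\}\in[0,1]$. Substitution gives
\begin{equation}\label{cone}
\begin{aligned}
-W'&=\Phi_W/p,\\
-Y'&=\tilde\Phi/p-\tau'W,\\
-\Phi_W'&=2gp\,[Y+(1-d)W]+m^2pr^{-2}W,\\
-\tilde\Phi'&=2gp\,[dY+(x^2+d-d^2)W]+m^2pr^{-2}Y-\tau'\Phi_W .
\end{aligned}
\end{equation}
The function $\tau$ is locally Lipschitz, and $\tau'\le0$ by (I). All coefficients are therefore nonnegative. Thus $\Phi_W\ge\Phi_W(r_{\rm c})>0$ down to the origin, and $w=fW$ is unbounded. This is a contradiction. $\square$

\medskip\noindent\textit{Proof of Theorem 1.}
Section A1 gives
\begin{equation}\label{Gbound}
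0<-F\le\min\{1,Gr^{-2}\},\qquad G=\min\{2l(l+1),(l+l^{1/3})^2\}.
\end{equation}
Take $2\le m\le l$ and put $\beta=1-(l-m)^2/G$. Since $r^{-2}\ge-F/G$, Eq.~(\ref{range}) implies that any nonzero real frequency satisfies $0<\omega<\beta$. Suppose that
\begin{equation}\label{suff}
l^2+2m^2\ge G,\qquad 2g\ge\beta\mu .
\end{equation}
The first inequality is equivalent to $2lm+m^2\ge\beta G$. Hence
\[
2g+(2lm+m^2)r^{-2}\ge\beta\mu+\beta(1-\mu)=\beta,
\]
and (O) holds. If (I) holds as well, Lemma 2 excludes nonzero real frequencies. Equation (\ref{neg}) and Lemma 1 then give a non-real one.

For (a), take $m=l$. Then $\beta=1$ and $3l^2\ge2l(l+1)$, so Eq.~(\ref{suff}) holds. Condition (I) holds because $-\sigma$ decreases with $r$ while $g$ does not.

For (b), take $m=\lceil l^{3/4}\rceil$. As $l\to\infty$, we have $G-l^2=O(l^{4/3})$ and $\beta\to0$. Since $\inf g/\mu>0$, Eq.~(\ref{suff}) holds for large $l$. To check (I), note that $\tau$ is nonincreasing wherever $f^2\le n_1$. For large $l$, the remaining region lies in $r\ge l/2$, because $f(l/2)^2\le2^{-l/\sqrt2}$ (Sec.~A1). There $-\sigma\le8m/l\le2\min_{[n_1,1]}g$, so $\tau=1$. $\square$

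\textit{A core mode that does not radiate}:
We now set $l=m=2$ and describe a solvable limit of the gas in Theorem 2. Sections A3 and A4 turn this limit into a smooth equation of state and complete the proof. We drop the normalization of density and energy, which can be restored by scaling.

Let $k$ be the first positive zero of the Bessel function $J_2'$. For $r<1$, the fluid is infinitely soft, with $F=-k^2$, $g=0$ and $f\propto J_2(kr)$. For $r>1$, it is incompressible, with constant $f$ and $g=\infty$. In addition, $\mu$ has a step at a vanishingly small density. This step acts on $u$ as a point interaction at the origin, $u\propto\ln(s/r)+o(1)$, whose scattering length $s$ is adjustable.

Put $\kappa^2=\omega-k^2$ and $q^2=\omega+k^2$. The admissible solutions in $r<1$ are $(u_{s,\omega},0)$ and $(0,J_4(qr))$, where
\[
u_{s,\omega}=K_0(\kappa r)+[\ln(\kappa s/2)+\gamma_{\rm E}]I_0(\kappa r)
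\]
and $\gamma_{\rm E}$ is Euler's constant. The evanescent solution has $(u,w,u',w')=(0,0,-1,-1)$ at $r=1$. Matching therefore requires
\begin{equation}\label{match}
E_0(s,\omega)\equiv\big(u_{s,\omega}(1),\,J_4(q)\big)=(0,0).
\end{equation}
We choose $q=q_0$, the first positive zero of $J_4$. This fixes $\omega_0$ and $\kappa_0$, and the first component of Eq.~(\ref{match}) then fixes $s_0$. The resulting mode $(u_*,w_*)$ emits no phonon. It satisfies $ru_*'\le-1$, hence $u_*\ge\ln(1/r)$, and so
\begin{equation}\label{norm}
\int_0^1u_*^2\,r\,dr\ge\frac14>\frac1{2q_0^2}=\int_0^1w_*^2\,r\,dr .
\end{equation}
Its energy $-\omega_0N$ is therefore negative.

Stability also requires that there be no second direction of negative energy. At $\omega=0$, the solution for $u$ with scattering length $s_0$ is
\[
v=-u_{s_0,0}=\frac\pi2Y_0(kr)+C_0J_0(kr),\qquad C_0=\ln\frac{\kappa_0}{k}+\frac{K_0(\kappa_0)}{I_0(\kappa_0)} .
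\]
The tabulated values \cite{AbSt} are $k=3.0542$, $q_0=7.5883$, $J_0(k)=-0.2779$, $Y_0(k)=0.3589$ and $K_0(6)<0.002$. They give $\kappa_0=6.239$, $\omega_0=48.25$ and $C_0<0.72$. Consequently $v(1)>0.362$ and $|J_0(k)|v(1)>0.1$.

The function $J_0(kr)$ has one zero in $(0,1)$, so $v$ has at most two by Sturm's theorem. Since $v\to-\infty$ at the origin and $v(1)>0$, it has exactly one.

Define $\alpha_0=v'(1)/v(1)$ and $\alpha_4=kJ_4'(k)/J_4(k)$. The condition $J_2'(k)=0$, the recurrence relations and the Wronskian of $J_0$ and $Y_0$ give
\[
\alpha_0=\frac{2k^2}{k^2-4}+\frac1{J_0(k)v(1)},\qquad \alpha_4+4=\frac{2k^2}{12-k^2}.
\]
Therefore,
\begin{equation}\label{margin}
\alpha_0+\alpha_4+4>\frac{16k^2}{(k^2-4)(12-k^2)}-10>0.4 .
\end{equation}
The three terms on the left are the energy costs of $u$, of $w$, and of the exterior flow for a unit phase disturbance at $r=1$. Section A4 shows that Eq.~(\ref{margin}) excludes a second negative direction.

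\textit{Discussion}:
A negative-energy core mode and a resonant phonon continuum do not by themselves imply splitting. Both are present in the gas of Theorem 2, but the radiation amplitude vanishes. What prevents such a cancellation in ordinary gases is the regular growth of the sound speed with density, which enters through Eq.~(\ref{cone}).

The stable gas is an artificial one, obtained by tuning the parameter $s$. Its vortex is still a saddle point of the energy, and we make no claim about nonlinear stability. Radiation at harmonics of $\omega$ may cause a slow decay, as discussed in Ref.~\cite{CM}. Theorem 1 proves that a complex frequency exists but does not evaluate it. We do not know whether the condition $\mu\le2g$ can be removed from part (a), or whether $l_0$ in part (b) can be chosen independently of the gas. Theorem 2 shows that a universal $l_0$ would have to be at least three.

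\section*{Supplemental material}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

\subsection*{A1. The vortex profile and the far field}

\subsubsection*{Bounds on the profile}
Extend $\mu$ increasingly beyond $n=1$. The function $t\mapsto t[\mu(t^2)-1]$ is $C^1$, vanishes at $0$ and $1$, is negative between them and positive beyond, and has positive derivative at $1$. Under these conditions, $H_lf=0$ has a unique nonnegative solution with $f(0)=0$ and $f(\infty)=1$, and this solution is strictly increasing \cite{INSZ}.

Since $F$ is bounded, $f\propto r^l[1+O(r^2)]$ near the origin, and $l-y$ and $\dot y$ are $O(r^2)$. Equation (\ref{ric}) and $F<0$ give $0\le y<l$.

For $\gamma>0$ and $h=r^\gamma$, the profile equation gives
\[
\int_0^R\big(h'^2+l^2r^{-2}h^2+Fh^2\big)r\,dr=\int_0^Rf^2\big[(h/f)'\big]^2r\,dr+y(R)h(R)^2\ge0 .
\]
As $F\le F(R)$ on $(0,R)$, it follows that $-R^2F(R)\le(\gamma^2+l^2)(1+1/\gamma)$. The choices $\gamma=l$ and $\gamma=l^{2/3}$ prove Eq.~(\ref{Gbound}). In particular, $F$, $1-f$ and $g-g_\infty$ are $O(r^{-2})$, and $\dot y$ is bounded.

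For $r\le l/\sqrt2$, we have $\dot y\ge l^2/2-y^2$, and hence $y\ge l/\sqrt2$. Integrating from $l/2$ to $l/\sqrt2$ gives $f(l/2)^2\le2^{-l/\sqrt2}$.

We also need
\begin{equation}\label{limsup}
\limsup_{r\to\infty}(-r^2F)\le l^2 .
\end{equation}
Since $\int^\infty y\,d\ln r$ converges and $\dot y$ is bounded, $y\to0$. By Eq.~(\ref{ric}), the average of $-r^2F$ over $[\ln R-t,\ln R]$ then tends to $l^2$ for fixed $t>0$. Monotonicity of $F$ bounds $-R^2F(R)$ by $e^{2t}$ times this average. Letting $t\to0$ proves Eq.~(\ref{limsup}).

The trial pair in Eq.~(\ref{trial}) is $(u,w)=r^{-m}f\,(y+l,\,y-l)$. At infinity, $u$, $w$, $ru'$ and $rw'$ are $O(r^{-m})$. At the origin, $u=r^{l-m}[{\rm const}+O(r^2)]$ and $w=O(r^{l-m+2})$, with corresponding bounds on the derivatives. For $2\le m\le l$, the energy is thus finite and $r(uu'+ww')$ vanishes at both ends.

\subsubsection*{Solutions at large distance}
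Equation (\ref{BdG}) has the form $(\sqrt r\,\phi)''=[V_\infty+O(r^{-2})]\sqrt r\,\phi$, where the constant matrix $V_\infty$ has eigenvalues $\lambda_\pm$.

For real $\omega\ne0$, we have $\lambda_+>0>\lambda_-$, so the four exponents $\pm\sqrt{\lambda_\pm}$ are distinct. Levinson's theorem \cite{CL} states that a constant first-order system with distinct eigenvalues, when perturbed by an integrable matrix, has solutions asymptotic to each unperturbed exponential solution. This gives Eq.~(\ref{asym}). It also shows that only multiples of $\phi_{\rm e}$ have $\phi$ or $\phi'$ square integrable at infinity. Being the most rapidly decaying solution, $\phi_{\rm e}$ obeys a Volterra equation from infinity and depends continuously on $\omega$.

For non-real $\omega$, neither eigenvalue lies in $(-\infty,0]$, because $\omega^2=\lambda_\pm^2-2g_\infty\lambda_\pm$. The limiting system then has an exponential dichotomy, which persists under perturbations tending to zero \cite{Coppel}. Every solution either grows or decays exponentially.

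\subsection*{A2. Proof of Lemma 1}

\subsubsection*{The energy space}
With $A=(u+w)/2$ and $B=(u-w)/2$, the integrand of $Q_m$ is
\begin{equation}\label{AB}
2\Big[|A'|^2+|B'|^2+\Big(\frac{l^2+m^2}{r^2}+F\Big)(|A|^2+|B|^2)-\frac{4lm}{r^2}{\rm Re}(AB^*)+2g|A|^2\Big].
\end{equation}
By Eq.~(\ref{limsup}), its potential part is bounded below by a positive multiple of $|A|^2+r^{-2}|B|^2$ for large $r$. For large $R$ and $C$, the expression
\[
\|\phi\|^2=Q_m[\phi]+C\int_0^R|\phi|^2r\,dr
\]
is therefore equivalent to
\[
\int_0^\infty\Big[|\phi'|^2+\frac{(l-m)^2|u|^2+|w|^2}{r^2}+|A|^2+\frac{|B|^2}{1+r^2}\Big]r\,dr .
\]
Let $X$ be the corresponding Hilbert space. Pairs in $C_c^\infty(0,\infty)$ are dense in $X$, with a logarithmic cutoff at the origin when $m=l$. The restriction from $X$ to $L^2((0,R),r\,dr)$ is compact.

\subsubsection*{Zero modes}
Let $K\subset X$ be the kernel of $Q_m$. Its elements $\phi_0$ solve Eq.~(\ref{ab}) with $\omega=0$, so $K$ is finite dimensional. Put $\zeta=\min(r,T)$, and test the second equation with $p\zeta^2b^*$. Since
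\[
{\rm Re}\,[(\zeta^2b^*)'b']=|(\zeta b)'|^2-\zeta'^2|b|^2\ge-\zeta^2r^{-2}|b|^2,
\]
we obtain
\begin{equation}\label{zero}
(m^2-1)\int p\,\zeta^2r^{-2}|b|^2dr\le2lm\,{\rm Re}\int p\,\zeta^2r^{-2}ab^*dr .
\end{equation}
Here $\zeta\le r$ and $\int p|a|^2dr<\infty$. The Cauchy--Schwarz inequality and $T\to\infty$ give $\int p|b|^2dr<\infty$. Equation (\ref{zero}) then shows that
\[
N[\phi_0]=4\,{\rm Re}\int p\,ab^*dr>0\qquad(\phi_0\ne0).
\]
Testing the first equation with $p\zeta^2a^*$ similarly gives $\int gpr^2|a|^2dr<\infty$. Hence $N(\phi_0,\cdot)$ is a bounded functional on $X$. The $N$-orthogonal projection $\Pi:X\to K$ is thus well defined and bounded.

\subsubsection*{Finite-dimensional approximation}
Choose a dense sequence $\chi_i$ of test functions, and let $X_j$ be the span of $(1-\Pi)\chi_i$ for $i\le j$. Since $Q_m[(1-\Pi)\chi]=Q_m[\chi]$, the form $Q_m$ takes a negative value on $X_j$ for large $j$.

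We claim that there are $\phi_j\in X_j$ and a unit vector $(\xi_j,\xi_j')\in\mathbb C^2$ with
\begin{equation}\label{gal}
\|\phi_j\|=1,\qquad Q_m[\phi_j]\le0,\qquad \xi_jQ_m(\chi,\phi_j)+\xi_j'N(\chi,\phi_j)=0\quad(\chi\in X_j).
\end{equation}
If $Q_m$ is degenerate on $X_j$, take a vector in its kernel. Otherwise, $Q_m^{-1}N$ is symmetric with respect to $Q_m$. If all its eigenvectors had $Q_m>0$, we could split off one of them and repeat the argument on its invariant $Q_m$-orthogonal complement. This would make $Q_m$ positive definite, which proves the claim.

Pass to a subsequence with $\phi_j\rightharpoonup\phi\in\ker\Pi$ and $(\xi_j,\xi_j')\to(\xi,\xi')$. Equation (\ref{gal}) gives $C\int_0^R|\phi_j|^2r\,dr\ge1$, so $\phi\ne0$ by compactness. The limiting equation holds for $\chi=(1-\Pi)\chi_i$. It also holds for $\chi=\Pi\chi_i$, where both terms vanish. Hence it holds for all test functions.

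If $\xi=0$, the equation forces $\phi=0$. If $\xi'=0$, then $\phi\in K\cap\ker\Pi=\{0\}$. Thus $\phi$ solves Eq.~(\ref{BdG}) with $\omega=\xi'/\xi\ne0$. The functions $ue^{i(l-m)\theta}$ and $we^{i(l+m)\theta}$ are locally $H^1$ solutions of an elliptic system with bounded coefficients, so they are bounded at the origin. By Sec.~A1, $\phi$ decays exponentially. It is therefore a mode. $\square$

\subsection*{A3. Construction of the smooth equation of state}

Let $l=m=2$. The first component of $E_0$ is strictly increasing in $s$, and the second changes sign at $\omega_0$. There are thus arbitrarily small rectangles ${\cal R}$ around $(s_0,\omega_0)$ on which each component has strictly opposite signs on one pair of opposite sides. By the Poincar\'e--Miranda theorem \cite{Kulpa}, every continuous map sufficiently close to $E_0$ on ${\cal R}$ has a zero there.

We construct such a map using four small parameters, chosen in the order $\eta,\nu,c,\delta$. The symbol $o(1)$ denotes an error that can be made arbitrarily small in this order. All estimates are uniform on ${\cal R}$, and those on the regular solutions also hold at $\omega=0$.

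\subsubsection*{The step at low density}
Fix a smooth nonincreasing function $h$ on $[0,\infty)$ with $h(0)>0$ and $h=0$ on $[1,\infty)$. Solve $H_2f=0$ outward from $f\sim r^2$ with
\begin{equation}\label{well}
F=-k^2+\nu n-\eta\epsilon^{-2}h(n/\epsilon^4),\qquad n=f^2 .
\end{equation}
Take $\nu=0$ first. In the variables $z=r/\epsilon\in[0,2]$ and $f/\epsilon^2$, the profile and BdG equations are regular perturbations in $(\eta,\epsilon^2)$. When both parameters vanish, the profile is $z^2$ and the regular BdG solutions are $(1,0)$ and $(0,z^4)$. For small parameters, the matrix $\Psi$ of regular solutions has $\det\Psi=z^4[1+o(1)]$. Moreover, $F=-k^2$ and $g=0$ beyond $r_0=2\epsilon$.

The matrix $\Lambda=r\Psi'\Psi^{-1}$ is symmetric. At $r_0$, it equals $\Lambda^0(\eta)+O(\epsilon^2)$ with $\Lambda^0={\rm diag}(0,4)+O(\eta)$. Integrating the equation for $u$ gives
\[
\Lambda^0_{11}=-\eta\int_0^2[h(z^4)+z^4h'(z^4)]z\,dz+O(\eta^2)=-\frac\eta2\int_0^1h(z^4)z\,dz+O(\eta^2).
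\]
We define $L$, and then choose $\epsilon$, by
\[
L^{-1}=-\Lambda^0_{11}+\frac{(\Lambda^0_{12})^2}{4+\Lambda^0_{22}},\qquad r_0=se^{-L}.
\]
Then $L$ is positive and of order $1/\eta$.

Let $\phi_1=(u_1,w_1)$ be the regular solution with $u_1(r_0)=L$ and $w_1\propto Y_4(qr)$ beyond $r_0$. At $r_0$, the logarithmic derivative $r\partial_r\ln|Y_4(qr)|$ is $-4+O(\epsilon^2)$. Hence $w_1(r_0)=O(1)$ and $r_0u_1'(r_0)=-1+O(L\epsilon^2)$. Let $\phi_2=(u_2,w_2)$ be the regular solution equal to $(0,J_4(qr_0))$ at $r_0$. Solving the Bessel equations on $[r_0,3/2]$ gives
\begin{equation}\label{reg}
\begin{aligned}
u_1&=u_{s,\omega}+O(L^2\epsilon^2), & w_1&=O(r_0^4r^{-4}),\\
u_2&=O(\eta r_0^4\ln(r/r_0)), & w_2&=J_4(qr)+O(\eta r^4).
\end{aligned}
\end{equation}
Inside $r_0$, both solutions are $O(L)$. Thus $\phi_1\to(u_{s,\omega},0)$ and $\phi_2\to(0,J_4(qr))$ as $\eta\to0$. The convergence holds in $L^2$, and in $C^1$ away from the origin. In the same way, $y$ converges uniformly on $(0,3/2]$ to $krJ_2'(kr)/J_2(kr)$, and its derivative converges away from the origin.

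Now fix $\eta$ and take $\nu>0$ small. We continue $\phi_1$ and $\phi_2$ with the same leading coefficients at the origin. The approximations persist by continuous dependence, and now $dF/dn>0$. Call the resulting logarithmic derivative $y_{\rm in}$. It is positive up to a simple zero near $r=1$.

\subsubsection*{The nearly incompressible exterior}
Put $y_{\rm out}=cr^{-2}$. Let $\varphi$ be smooth, even and convex, with $\varphi(t)=|t|$ for $|t|\ge\delta$. On $[1/2,3/2]$, define
\[
y=\tfrac12\big[y_{\rm in}+y_{\rm out}+\varphi(y_{\rm in}-y_{\rm out})\big].
\]
This equals $y_{\rm in}$ to the left of a layer $[r_1,r_2]$ and $y_{\rm out}$ to its right. The layer has width $O(\delta)$ and lies near $r=1$. Extend $y$ by $y_{\rm in}$ and $y_{\rm out}$ to all $r$. It is positive, and it determines $f$, $F$ and $g$ through Eq.~(\ref{ric}). In particular,
\[
r^2\dot F=P[y]\equiv\ddot y+2y\dot y-2\dot y-2y^2+8 .
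\]
For $r\le r_1$, we have $P[y_{\rm in}]=2r^2gy_{\rm in}>0$. For $r\ge r_2$,
\begin{equation}\label{stiff}
P[y_{\rm out}]=8+8y-6y^2\ge8,\qquad g\ge4/c,\qquad F\ge-(4+2y)r^{-2}.
\end{equation}
In the layer, put $\vartheta=(1+\varphi')/2\in[0,1]$. Convexity of $\varphi$ gives
\[
P[y]\ge\vartheta P[y_{\rm in}]+(1-\vartheta)P[y_{\rm out}]-O(\delta).
\]
This is positive for small $\delta$, since $P[y_{\rm in}]$ is bounded below there by a positive multiple of $\nu c$.

Thus $F$ and $n=f^2$ increase strictly, to $0$ and to a finite $n_\infty$, respectively. Eliminating $r$ defines a function $F(n)$. Near $n=0$, it is given by Eq.~(\ref{well}). Near $n_\infty$, it is a polynomial in $r^{-2}=c^{-1}\ln(n_\infty/n)$ with linear coefficient $-4$. Hence $F\in C^\infty[0,n_\infty]$ and $dF/dn>0$ on the closed interval. After rescaling, $\mu(n)=1-F(n_\infty n)/F(0)$ is a gas, and $f$ is its DQV.

\subsubsection*{The embedded mode}
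For $\omega$ near $\omega_0$, we have $\sigma>0$ on $r\ge1/2$, so $\phi_{\rm e}$ satisfies Eq.~(\ref{pos}) there. On $r\ge r_2$, the function $Z=a-8b/(c\omega)$ obeys
\[
MZ=\Big(2g-\frac{8\sigma}{c\omega}\Big)a+\sigma b\ge0
\]
by Eq.~(\ref{stiff}). Both $Z$ and $-Z'$ are positive at large $r$, because $\lambda_+>8/c$. They therefore stay positive down to $r_2$. This gives $b=O(c)a$ and $b'=O(c)a'$ at $r_2$.

Next, multiply $(pa')'\ge(8/c)pa$ by $-2pa'$ and integrate from $r_2$ to infinity. Since $p$ increases, we obtain $a\le(c/8)^{1/2}|a'|$ at $r_2$.

Across the layer, $\Phi_a$ can only increase inward. The changes of $a$, $b$ and $\Phi_b$ are at most $O(\delta)\Phi_a(r_1)$, because their equations do not contain $g$. With the normalization $fa'=-1$ at $r_1$, it follows that
\[
(u,w,u',w')(r_1)=(0,0,-1,-1)+o(1).
\]

The Wronskian ${\cal W}(\phi,\chi)=r(\phi\cdot\chi'-\phi'\cdot\chi)$ of two solutions is constant. Evaluating it at $r_1$ gives
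\[
E(s,\omega)\equiv\big({\cal W}(\phi_{\rm e},\phi_1),\,{\cal W}(\phi_{\rm e},\phi_2)\big)=E_0(s,\omega)+o(1).
\]
The map $E$ is continuous, so it has a zero in ${\cal R}$. We fix $(s,\omega)$ at such a zero. The form ${\cal W}$ is nondegenerate on the four-dimensional solution space and vanishes on the span of $\phi_1$ and $\phi_2$. Hence $\phi_{\rm e}$ lies in this span and is a mode.

If ${\cal R}$ is small, $\phi_{\rm e}$ is close in $L^2$ to $(u_*,w_*)$ on $(0,r_1)$. Beyond $r_1$, we have $u>|w|$ by Eq.~(\ref{pos}). Equation (\ref{norm}) therefore gives $N[\phi_{\rm e}]>0$ and $Q_2[\phi_{\rm e}]=-\omega N[\phi_{\rm e}]<0$.

\subsection*{A4. Absence of complex frequencies}

\subsubsection*{Only one negative direction}
Choose $R$ slightly smaller than the zero of $v$. Let $v_R$ solve $v_R''+v_R'/r+k^2v_R=0$ with $v_R(R)=0$ and $v_R'(R)>0$. By continuity and Eq.~(\ref{margin}), we can arrange that $v_R>0$ on $(R,1]$ and
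\begin{equation}\label{marginR}
\alpha_R+\alpha_4+4>0,\qquad \alpha_R=v_R'(1)/v_R(1).
\end{equation}
This choice is made before ${\cal R}$, which is then taken so small that $u_{s,0}>0$ on $(0,R]$. We show that $Q_2[\phi]\ge0$ whenever $u(R)=0$.

At $\omega=0$ and $\nu=0$, Eq.~(\ref{reg}) gives $u_1w_2\ge{\rm const}\cdot r^4$ and $u_2w_1=O(\eta r_0^4)$ on $[r_0,R]$. Thus $\Psi$ is invertible on $(0,R]$, and this remains true for small $\nu$. Picone's identity expresses the contribution of $(0,R)$ to $Q_2$ as
\[
\int_0^R|\phi'-\Psi'\Psi^{-1}\phi|^2r\,dr+\phi(R)^\dagger\Lambda(R)\phi(R)\ \ge\ \Big[\frac{kRJ_4'(kR)}{J_4(kR)}+o(1)\Big]|w(R)|^2 .
\]

On $(R,r_2)$, we use $g\ge0$ and $F\ge-k^2$ to separate $u$ and $w$. We apply the scalar Picone identity to $u$ with $v_R$. For $w$, we use the Bessel solution of order four whose logarithmic derivative $r\partial_r\ln$ at $R$ equals the bracket above. It is proportional to $J_4(kr)+o(1)$ and is positive. The contribution of $(0,r_2)$ is therefore at least
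\[
[\alpha_R+o(1)]\,|u(r_2)|^2+[\alpha_4+o(1)]\,|w(r_2)|^2 .
\]

On $(r_2,\infty)$, we use Eqs.~(\ref{AB}) and (\ref{stiff}), together with $16r^{-2}|AB|\le(4/c)|A|^2+16cr^{-4}|B|^2$. The contribution is at least
\[
2\int_{r_2}^\infty\Big[|A'|^2+\frac4c|A|^2+|B'|^2+\frac{4-O(c)}{r^2}|B|^2\Big]r\,dr\ \ge\ c^{-1/2}|A(r_2)|^2+[4-o(1)]\,|B(r_2)|^2 .
\]
Since $u=A+B$ and $w=A-B$, Eq.~(\ref{marginR}) makes the sum of the two bounds nonnegative for small $c$. Hence $Q_2$ is not negative definite on any two-dimensional subspace.

\subsubsection*{Completion of the proof of Theorem 2}
Suppose that $\chi$ is a mode with $m=2$ and a non-real frequency $\omega'$. The relation $Q_2[\chi]=-\omega'N[\chi]$ forces $Q_2[\chi]=0$. Since $\omega'\ne\omega$, we also have $Q_2(\phi_{\rm e},\chi)=0$. By the preceding result, $Q_2\ge0$ on the $Q_2$-orthogonal complement of $\phi_{\rm e}$. The Cauchy--Schwarz inequality on that complement now gives $Q_2(\cdot,\chi)=0$. Then $\omega'N(\cdot,\chi)=0$, so $\chi=0$, a contradiction.

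The same argument excludes non-real frequencies in any channel with $Q_m\ge0$. For the remaining channels, this positivity follows as in the cubic case \cite{Mironescu,delPino}. First, $Q_0\ge0$, because $H_2f=0$ with $f>0$ and $g\ge0$. For $m=1$, Eq.~(\ref{trial}) shows that $(a_0,b_0)=(y/r,2/r)$ is a positive zero-frequency solution. Therefore, on the dense set of test functions,
\[
Q_1=2\int_0^\infty p\Big[a_0^2\Big|\Big(\frac a{a_0}\Big)'\Big|^2+b_0^2\Big|\Big(\frac b{b_0}\Big)'\Big|^2+\frac{4a_0b_0}{r^2}\Big|\frac a{a_0}-\frac b{b_0}\Big|^2\Big]dr\ge0 .
\]
Finally, $Q_m\ge Q_1$ for $m\ge3$, because $|2-m|\ge1$ and $2+m\ge3$. $\square$

\end{document}
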